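\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\def\pf{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{A direct proof of uniqueness for heat flow of harmonic maps\\ with small renormalized energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Wang that a weak heat flow of harmonic maps into a sphere or a compact homogeneous manifold is unique among flows with small renormalized energy. The proof uses no regularity theory for the flow. The difference of two weak solutions, multiplied by a suitable matrix, solves a linear heat equation whose coefficients are small by hypothesis, and a linear estimate shows that it vanishes.
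\end{abstract}

\section{Introduction}

Uniqueness for a geometric flow with critical nonlinearity is usually proved by first showing that the solutions are smooth. The purpose of this paper is to show that, for the heat flow of harmonic maps into a homogeneous target, this step can be left out.

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$, and let $N\subset\R^k$ be a closed submanifold with second fundamental form $A$. Given $0<T\le\infty$ and $u_0\in W^{1,2}(M,N)$, we study
\begin{equation}\label{flow}
\begin{cases}
\partial_tu-\Delta u=A(u)(\nabla u,\nabla u)&\text{in }M\times(0,T),\\
u=u_0&\text{on }(M\times\{0\})\cup(\partial M\times(0,T)).
\end{cases}
\end{equation}
By a weak solution we mean a map $u\in H^1(M\times[0,T],N)$ that solves the equation in distributions and has trace $u_0$.

The flow goes back to Eells-Sampson \cite{ES}, and global weak solutions were constructed by Struwe \cite{St} for $n=2$ and by Chen-Struwe \cite{CS} for $n\ge3$. On surfaces, weak solutions with nonincreasing energy are unique by Freire \cite{Fr}; see L. Wang \cite{LW} and L. Z. Lin \cite{Lin} for later developments. In higher dimensions uniqueness fails, as shown by Coron \cite{Co} (see also \cite{GR,GGM}). Huang-Wang \cite[Theorem 1.1]{HW} recovered it for homogeneous targets under a scale invariant smallness condition, and their method was carried over to biharmonic maps in \cite{HHW}.

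Some notation is needed for the statement. Write $d(x)=d_g(x,\partial M)$, with $d\equiv\infty$ if $\partial M=\emptyset$, and $P_r(z)=B_r(x)\times(t-r^2,t]$ for $z=(x,t)$. The Morrey norm of \cite{HW} is
$$
\|f\|^p_{M^{p,\lambda}_{R_0}}=\sup\Big\{r^{\lambda-n-2}\int_{P_r(x,t)}|f|^p\ :\ (x,t)\in M\times(0,T),\ 0<r<\min\{R_0,d(x),\sqrt t\}\Big\}.
$$
We call $N$ homogeneous if its isometry group acts transitively. Lemma \ref{law} below assigns to each such $N\subset\R^k$ a constant $L>0$, which equals $1$ for every unit sphere.

\begin{theorem}[Huang-Wang]\label{main}
For $n\ge2$ and $1<p\le2$ there is $\epsilon=\epsilon(p,n)>0$ with the following property. Suppose that\\
(i) $(M,g)$ is compact, with or without boundary, or is complete and noncompact without boundary, with Ricci curvature bounded below and positive injectivity radius;\\
(ii) $N$ is the unit sphere $S^{k-1}$ or any closed homogeneous manifold;\\
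(iii) $u_1,u_2$ are weak solutions of (\ref{flow}) with the same $u_0$, and for some $R_0>0$,
\begin{equation}\label{small}
\|\nabla u_i\|_{M^{p,p}_{R_0}}+\|\partial_tu_i\|_{M^{p,2p}_{R_0}}\le\epsilon_0:=\frac{\epsilon}{2L},\qquad i=1,2.
\end{equation}
Then $u_1\equiv u_2$.
\end{theorem}

The proof in \cite{HW}, which is the only one we know of, rests on an $\epsilon$-regularity theorem. A decay estimate, the John-Nirenberg inequality and Campanato's theorem give H\"older continuity. Hole filling and a bootstrap then give smoothness and a pointwise gradient bound. Finally, this bound is combined with the Hardy inequality and a singular Gronwall inequality. We need none of these steps. Our proof has two ingredients.

\noindent(i) An algebraic identity. There is a field $a$ of injective matrices on $N$ such that $Z=a(u_1)(u_1-u_2)$ satisfies
$$
\partial_tZ-\Delta Z=F-\dv G,\qquad |F|\le L\sum_i|\partial_tu_i|\,|Z|,\qquad |G|\le L\sum_i|\nabla u_i|\,|Z|.
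$$
The terms quadratic in the gradient have disappeared, and the coefficients are exactly the quantities that (\ref{small}) makes small.

\noindent(ii) A reverse H\"older inequality for this linear system, obtained from the Duhamel formula by a single absorption. It gives $Z=0$ in a few lines if $\partial M=\emptyset$. If $\partial M\neq\emptyset$, we conclude by testing with a solution of the backward heat equation.

\begin{remark}{\rm
i) Two points that are implicit in \cite{HW} are explicit in Theorem \ref{main}: a noncompact $M$ must have some uniformity at infinity, and $\epsilon_0$ depends on $N$ unless $N$ is a unit sphere. The proof in \cite{HW}, which is written for a Euclidean metric and a fixed target, needs both. The examples in \S5 show that the statement is false if either is dropped.\\
ii) The radius $R_0$ is arbitrary. For noncompact $M$ we use only that $u_i\in H^1_{\rm loc}(M\times[0,T))$, so maps from $\R^n$ to a sphere are included.\\
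iii) The conservation laws in Lemma \ref{law} are due to Chen \cite{Ch} and Shatah \cite{Sh} for spheres, and to H\'elein \cite{He} for homogeneous targets (see Chen-Wang \cite{CW} for the flow). Chang-Wang-Yang \cite{CWY} used them, together with the constraint, to compare a harmonic map with a constant. That device underlies \cite{HW} and the recent work of Di Fratta \cite{DF}. What appears to be new here is that the constant can be replaced by a second weak solution. The linear arguments adapt familiar ideas: Adams' estimate for Riesz potentials on Morrey spaces \cite{Ad}, the weighted suprema of interior Schauder theory, and Holmgren's duality method with a power of the distance as a barrier.}
\end{remark}

We derive the linear system in \S2, prove the reverse H\"older inequality in \S3, and prove Theorem \ref{main} in \S4. The appendix, \S5, contains the two examples and plays no part in the proof.

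\section{Linear system for the difference of two solutions}

In this section we write the flow as a conservation law and subtract two copies of it.

\begin{lemma}\label{law}
Let $N\subset\R^k$ be closed and homogeneous. There are a smooth map $a:N\to{\rm Hom}(\R^k,\R^m)$, for some $m$, and a constant $L>0$ such that
\begin{equation}\label{a}
|a(y)\xi|\ge|\xi|,\qquad |(a(y)-a(y'))\xi|\le L|y-y'||\xi|\qquad(y,y'\in N,\ \xi\in\R^k),
\end{equation}
and every weak solution of (\ref{flow}) satisfies
\begin{equation}\label{cons}
a(u)\partial_tu=\dv\big(a(u)\nabla u\big).
\end{equation}
For $N=S^{k-1}$ one can take $L=1$.
\end{lemma}

\pf By transitivity there are Killing fields $X_1,\dots,X_\ell$ that span every tangent space of $N$. After multiplying them by a large constant, we have $\sum_j\langle X_j(y),\xi\rangle^2\ge|\xi|^2$ for all $y\in N$ and $\xi\in T_yN$. Let $P^\perp(y)$ be the orthogonal projection onto $(T_yN)^\perp$, and set
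$$
a(y)\xi=\big(\langle X_1(y),\xi\rangle,\dots,\langle X_\ell(y),\xi\rangle,\ P^\perp(y)\xi\big).
$$
Then (\ref{a}) holds for some $L$. For a smooth compactly supported $\varphi$, test (\ref{flow}) with $\varphi X_j(u)\in H^1\cap L^\infty$. The term containing $A$ vanishes because $A$ is normal to $N$, and $\langle\nabla u,\nabla(X_j(u))\rangle=0$ because $X_j$ is Killing. What remains is the $j$-th component of (\ref{cons}). The last block of (\ref{cons}) reads $0=0$, since the first derivatives of $u$ are tangent to $N$.

For $S^{k-1}$, use the rotations $y^ie_j-y^je_i$, $i<j$, and identify the normal line with $\R$. Then $a(y)\xi=(y\wedge\xi,\ y\cdot\xi)$. This is linear in $y$ and has length $|y||\xi|$ for all $y\in\R^k$, so $L=1$. \qed

\begin{lemma}\label{diff}
Let $u,v$ be weak solutions of (\ref{flow}) with the same $u_0$, and put $Z=a(u)(u-v)$. Then $Z\in H^1\cap L^\infty$ has zero initial and lateral trace, $|Z|\ge|u-v|$, and
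\begin{equation}\label{lin}
\partial_tZ-\Delta Z=F-\dv G,
\end{equation}
where
\begin{equation}\label{FG}
|F|\le L\big(|\partial_tu|+|\partial_tv|\big)|Z|,\qquad |G|\le L\big(|\nabla u|+|\nabla v|\big)|Z|.
\end{equation}
\end{lemma}

\pf The first assertions follow from (\ref{a}) and the fact that $H^1\cap L^\infty$ is an algebra. For $D=\partial_t$ or $D=\nabla$, the product rule gives
$$
DZ=a(u)Du-a(v)Dv+E_D,\qquad E_D=D(a(u))\,(u-v)-\big(a(u)-a(v)\big)Dv.
$$
By (\ref{a}), $|E_D|\le L(|Du|+|Dv|)|u-v|$. Take $F=E_{\partial_t}$ and $G=E_\nabla$, and apply (\ref{cons}) to $u$ and to $v$. \qed

\section{Reverse H\"older inequality}

Throughout \S3 and \S4 we assume (i)--(iii) of Theorem \ref{main}, and $Z,F,G$ are given by Lemma \ref{diff} with $u=u_1$, $v=u_2$. We put $q=p/(p-1)$, and $C$ denotes constants depending only on $n$ and $p$. The parabolic distance between $z=(x,t)$ and $\zeta=(y,\tau)$ is $\delta(z,\zeta)=\max\{d_g(x,y),|t-\tau|^{1/2}\}$.

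If $\partial M\ne\emptyset$, regard $M$ as a domain in a closed manifold. Fix $R<\min\{R_0,\sqrt T\}$ so small that ${\rm Ric}\ge-R^{-2}$ and the injectivity radius is at least $4R$. The following standard facts, which are elementary in $\R^n$, then hold for $0<r\le2R$.
\begin{itemize}
\item[(a)] $C^{-1}r^n\le|B_r(x)|\le Cr^n$ (Croke \cite{Cr} and Bishop's inequality).
\item[(b)] There is $\chi\in C_0^\infty(B_r(x),[0,1])$ with $\chi=1$ on $B_{r/2}(x)$ and $r|\nabla\chi|+r^2|\Delta\chi|\le C$ (\cite[Theorem 6.33]{CC}).
\item[(c)] For $0<t-\tau\le R^2$, the heat kernel satisfies $H(z,\zeta)\le C\delta(z,\zeta)^{-n}$ and $|\nabla_yH(z,\zeta)|\le C\delta(z,\zeta)^{-n-1}$ (the Gaussian bound of \cite{LY} and the local gradient estimate of \cite{SZ}).
\end{itemize}

Extend $Z,F,G$ by zero to $t\le0$. Since $Z$ has zero initial trace, (\ref{lin}) holds on $M\times(-\infty,T)$. Call $P_r(x,t)$ {\it admissible} if $r\le R$, $r<d(x)$ and $t<T$, and write
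$$
[f]_{q,z,r}=\Big(r^{-n-2}\int_{P_r(z)}|f|^q\Big)^{1/q},\qquad
\mu(z,r)=r^{-n-2}\int_{P_r(z)}\big(r^2|F|+r|G|\big).
$$
The average $[f]_{1,z,r}$ is defined in the same way. By (\ref{FG}), (\ref{small}) and H\"older's inequality,
\begin{equation}\label{key}
\mu(z,r)\le\epsilon\,[Z]_{q,z,r}\qquad\text{for every admissible }P_r(z).
\end{equation}
This includes the case $t\le r^2$. Indeed, the part of $P_r(x,t)$ in positive time then lies in $P_r(x,r^2)$, and the Morrey bounds pass to this cylinder from $P_r(x,t')$ as $t'\downarrow r^2$. From now on we use only (\ref{lin}), (\ref{key}), and the fact that $Z\in H^1\cap L^\infty$ has zero trace.

\begin{theorem}\label{RH}
If $\epsilon=\epsilon(p,n)$ is small enough, then for every admissible $P_{r_0}(z_0)$,
\begin{equation}\label{rh}
[Z]_{q,z_0,r_0/2}\le C\,[Z]_{1,z_0,r_0}.
\end{equation}
\end{theorem}

We first record a local form of the Duhamel formula.

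\begin{lemma}\label{pot}
Fix $s>0$. For almost every $z$ such that $P_s(z)$ is admissible,
\begin{equation}\label{potential}
|Z(z)|\le C[Z]_{1,z,s}+C\int_0^s\mu(z,\sigma)\,\frac{d\sigma}\sigma .
\end{equation}
\end{lemma}

\pf By a countable covering, it suffices to consider those $z$ with $\delta(z,z')<s/16$, where $z'$ is fixed. By (b) there is a cutoff function $\eta$ with $\eta=1$ where $\delta(\cdot,z')\le s/8$, $\eta=0$ where $\delta(\cdot,z')\ge s/4$, and $s|\nabla\eta|+s^2|\partial_t\eta|+s^2|\Delta\eta|\le C$. From (\ref{lin}) we get $(\partial_t-\Delta)(\eta Z)=F'-\dv G'$ with
$$
F'=\eta F+G\cdot\nabla\eta+(\partial_t\eta+\Delta\eta)Z,\qquad G'=\eta G+2Z\nabla\eta .
$$
Hence, for almost every such $z$,
$$
Z(z)=\int_{P_{s/2}(z)}\big(H(z,\zeta)F'(\zeta)+\nabla_yH(z,\zeta)\cdot G'(\zeta)\big)\,d\zeta .
$$
The derivatives of $\eta$ vanish within distance $s/16$ of $z$. So (c) gives, with $\delta=\delta(z,\zeta)$,
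$$
|Z(z)|\le C[Z]_{1,z,s}+C\int_{P_{s/2}(z)}\big(\delta^{-n}|F|+\delta^{-n-1}|G|\big)\,d\zeta .
$$
For $\delta\le s/2$ and $j=n,n+1$ we have $\delta^{-j}\le C\int_\delta^s\sigma^{-j-1}d\sigma$, and Fubini's theorem yields (\ref{potential}). \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{RH}}. Let $\beta=1/(2q)$. For $z\in P_{r_0}(z_0)$ and $r>0$ put $s(z,r)=\frac12\big(r_0-\delta(z,z_0)-r\big)$. If $s(z,r)>0$, then $P_r(z)$ is admissible and lies in $P_{r_0}(z_0)$. Since $Z$ is bounded,
$$
\Lambda=\sup\big\{r^\beta s(z,r)^{n+2}[Z]_{q,z,r}\ :\ z\in P_{r_0}(z_0),\ r>0,\ s(z,r)>0\big\}<\infty .
$$
Fix $(z,r)$ with $s=s(z,r)>0$, and put $K=\epsilon\Lambda(s/2)^{-n-2}$. For $\zeta\in P_r(z)$ and $0<\sigma\le s$, both $s(\zeta,\sigma)$ and $s(z,r+\sigma)$ are at least $s/2$. Thus (\ref{key}) gives
\begin{equation}\label{sup}
\mu(\zeta,\sigma)\le K\sigma^{-\beta},\qquad \mu(z,r+\sigma)\le K\sigma^{-\beta}.
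\end{equation}
If also $\sigma\le r$, averaging over $\zeta$ gains a factor $\sigma/r$. Indeed, by Fubini's theorem and (a),
\begin{equation}\label{mean}
[\mu(\cdot,\sigma)]_{1,z,r}\le Cr^{-n-2}\int_{P_{r+\sigma}(z)}\big(\sigma^2|F|+\sigma|G|\big)\le C\frac\sigma r\,\mu(z,r+\sigma)\le CK\sigma^{-\beta}\,\frac\sigma r .
\end{equation}
Since $\int|f|^q\le(\sup|f|)^{q-1}\int|f|$ and $1/q=2\beta$, it follows from (\ref{sup}) and (\ref{mean}) that
$$
[\mu(\cdot,\sigma)]_{q,z,r}\le CK\sigma^{-\beta}\min\{1,\sigma/r\}^{2\beta},\qquad 0<\sigma\le s .
$$
The integral of the right side against $d\sigma/\sigma$ over $(0,\infty)$ is at most $CKr^{-\beta}$. Therefore Lemma \ref{pot}, applied at the points of $P_r(z)$, and Minkowski's inequality give
$$
[Z]_{q,z,r}\le Cs^{-n-2}\Big(\int_{P_{r_0}(z_0)}|Z|+\epsilon\Lambda r^{-\beta}\Big).
$$
Multiplying by $r^\beta s^{n+2}$ and taking the supremum, we find
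$$
\Lambda\le Cr_0^\beta\int_{P_{r_0}(z_0)}|Z|+C\epsilon\Lambda .
$$
If $C\epsilon\le\frac12$, the last term is absorbed. The choice $z=z_0$, $r=r_0/2$ now gives (\ref{rh}). \qed

\section{Proof of Theorem \ref{main}}

We will find $\theta=\theta(p,n)\in(0,\frac14]$ for which the following holds.

\medskip
\noindent{\bf Claim}. {\it If $Z=0$ for $t\le t_0$, and $t_0<t_1<T$ with $t_1-t_0\le\theta R^2$, then $Z=0$ for $t\le t_1$.}

\medskip
\noindent Starting from $t_0=0$ and repeating, we obtain $Z\equiv0$, and hence $u_1\equiv u_2$.

\medskip
\noindent{\bf Case 1}: $\partial M=\emptyset$. Let $S=\sup_{x\in M}[Z]_{q,(x,t_1),R/2}$, which is finite. By (a), each ball $B_R(x)$ is covered by $C$ balls of radius $R/2$. Since $Z$ vanishes for $t\le t_1-\theta R^2$, H\"older's inequality gives $[Z]_{1,(x,t_1),R}\le C\theta^{1/p}S$. By Theorem \ref{RH}, $S\le C\theta^{1/p}S$. So $S=0$ if $\theta$ is small.

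\medskip
\noindent{\bf Case 2}: $M$ is compact and $\partial M\neq\emptyset$. We may assume that $R$ was chosen so small that $\{d\le2R\}$ is a normal collar of $\partial M$ on which $|\Delta d|\le1/(12R)$. We may also assume, by using normal coordinates, that the classical interior estimate
\begin{equation}\label{interior}
|\nabla\phi|(z)\le C\sup_{P_r(z)}\big(r^{-1}|\phi|+r|\partial_t\phi-\Delta\phi|\big),\qquad r\le R,
\end{equation}
holds with $C=C(n)$. It extends to $\R^m$-valued $\phi$, with a constant independent of $m$, by applying it to $\langle\phi,e\rangle$ for unit vectors $e$. Put
$$
\rho=\min\{d,R\},\qquad Q=M\times(t_0,t_1),\qquad J=\int_Q\rho^{-5/4}|Z| .
$$
Along each normal segment $\gamma$ of the collar, the zero trace of $Z$ gives $|Z|\le d^{1/2}(\int_\gamma|\nabla Z|^2)^{1/2}$. As $\int_0^Rs^{-3/4}ds<\infty$ and $\nabla Z\in L^2$, we have $J<\infty$. We will show that $J\le C\epsilon J$.

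\medskip
\noindent{\it Step 1}. Estimate of $F$ and $G$. For an interior point $x$ let $r=\rho(x)/4$. By (\ref{key}) and (\ref{rh}), $\mu(z,r)\le C\epsilon[Z]_{1,z,2r}$ at each of the points $z=(x,t_1-jr^2)$, $j=0,1,\dots$. Summing over $j$ gives
$$
\int_{B_r(x)\times(t_0,t_1)}\big(r^2|F|+r|G|\big)\le C\epsilon\int_{B_{2r}(x)\times(t_0,t_1)}|Z| .
$$
Multiply by $\rho(x)^{-n-5/4}$ and integrate over $x\in M$. Since $\rho$ is $1$-Lipschitz, $x\in B_{\rho(y)/5}(y)$ implies $y\in B_r(x)$, while $y\in B_{2r}(x)$ implies $x\in B_{\rho(y)}(y)$ and $\frac12\le\rho(y)/\rho(x)\le\frac32$. So Fubini's theorem and (a) yield
\begin{equation}\label{global}
\int_Q\big(\rho^{3/4}|F|+\rho^{-1/4}|G|\big)\le C\epsilon J .
\end{equation}

\noindent{\it Step 2}. The test function. Let $f$ be a smooth $\R^m$-valued function with compact support in the interior of $Q$ and $|f|\le\rho^{-5/4}$. Let $\phi$ be the smooth solution of
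$$
-\partial_t\phi-\Delta\phi=f,\qquad \phi=0\ \text{ on }\partial M,\qquad \phi=0\ \text{ for }t\ge t_1 .
$$
We compare it with $\psi=8\big(1+(t_1-t)/R^2\big)\rho^{3/4}$. On $\{d<R\}$ we have $-\partial_t\psi\ge0$ and
$$
-\Delta d^{3/4}=\tfrac3{16}d^{-5/4}-\tfrac34d^{-1/4}\Delta d\ge\tfrac18d^{-5/4}.
$$
On $\{d>R\}$ we have $\Delta\psi=0$ and $-\partial_t\psi=8\rho^{-5/4}$. The concave corner along $\{d=R\}$ contributes a nonnegative measure to $-\Delta\psi$. Hence $-\partial_t\psi-\Delta\psi\ge\rho^{-5/4}$ weakly in $Q$, and the maximum principle gives $\langle\phi,e\rangle\le\psi$ for every unit vector $e$. Using also (\ref{interior}), with time reversed and $r=\rho(x)/2$, we obtain
\begin{equation}\label{phi}
|\phi|\le16\rho^{3/4},\qquad|\nabla\phi|\le C\rho^{-1/4}\qquad\text{in }Q .
\end{equation}

\noindent{\it Step 3}. Conclusion. Since $Z\in H^1$, $F,G\in L^2$, and $\phi$ vanishes on $\partial M$, we may test (\ref{lin}) with $\phi$ on $Q$. Moving the derivatives onto $\phi$ produces no boundary terms, because $Z=0$ on $\partial M$ and at $t_0$, and $\phi=0$ at $t_1$. By (\ref{global}) and (\ref{phi}),
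$$
\int_Q\langle Z,f\rangle=\int_Q\big(\langle F,\phi\rangle+\langle G,\nabla\phi\rangle\big)\le C\epsilon J .
$$
The supremum of the left side over all such $f$ is $J$. Thus $J\le C\epsilon J$, and $J=0$ once $C\epsilon<1$. This proves the claim, and with it Theorem \ref{main}. \qed

\section{Appendix}

Here we justify the two qualifications made in Remark 1.2 i). Both examples use the instability of maps into an equator, a known source of nonuniqueness (compare \cite{GR,GGM}).

\begin{theorem}\label{examples}
Let $1<p\le2$, and let $\epsilon_0,R_0>0$ be arbitrary. In each of the following situations, (\ref{flow}) has two distinct weak solutions with the same data for which the left side of (\ref{small}) is at most $\epsilon_0$:\\
(A) $M$ is a fixed complete $3$-manifold of bounded curvature, $N=S^2$, and $T$ is small;\\
(B) $M$ is the closed unit ball of $\R^5$, $T=1$, and $N$ is a round $5$-sphere of small radius.
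\end{theorem}

\pf In (A), take $M=\R\times S^1\times S^1$ with coordinates $(y,\vartheta,\omega)$, and
$$
\lambda=1+y^2,\quad g=\frac{dy^2+d\vartheta^2}{\lambda}+\frac{d\omega^2}{\lambda^4},\quad \Theta=(\cos2\vartheta,\sin2\vartheta),\quad b=\frac{4y}{\lambda},\quad Y(t)=\frac2t .
$$
The substitution $y=\sinh x$ shows that $g$ is complete with bounded curvature. In (B), take
$$
y=-\log|x|\ge0,\quad \lambda=e^{2y},\quad \Theta=\frac x{|x|},\quad b=3,\quad Y(t)=-\frac12\log t .
$$
In both cases $\Theta$ is harmonic with $|\nabla\Theta|^2=4\lambda$, $|b|\le3$, and $-Y'(t)\le\lambda(y)/2$ for $y\ge Y(t)$. For $u=(\Theta\cos\varphi,\sin\varphi)$ with $\varphi=\varphi(y,t)$, the flow into the unit sphere reduces to
\begin{equation}\label{red}
\varphi_t=\lambda\big(\varphi_{yy}-b\varphi_y+4\sin\varphi\cos\varphi\big).
\end{equation}
Let $u_1$ correspond to $\varphi\equiv0$. We construct a second solution for $0\le t\le1$.

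Let $\Phi(\xi)=\kappa e^{7\xi/4}\sin(\sqrt7\xi/4)$ from $\xi=0$ up to its first maximum, so that $\Phi''-\frac72\Phi'+\frac72\Phi=0$ there. Extend $\Phi$ continuously by constants on both sides. For small $\kappa>0$ we have $\Phi\le\pi/2$ and $4\sin\Phi\cos\Phi\ge\frac72\Phi$. Hence $\Phi''-3\Phi'+4\sin\Phi\cos\Phi\ge\frac12\Phi'\ge0$ weakly on $\R$, and $\underline\varphi=\Phi(y-Y(t))$ is a weak subsolution of (\ref{red}). On each bounded $y$-interval it vanishes for small $t$, and it always vanishes at $y=0$.

Solve (\ref{red}) on $[-j,j]$ in (A), and on $[0,j]$ in (B), with zero initial data and lateral data $\underline\varphi$. By comparison, the solutions lie between $\underline\varphi$ and $\pi/2$. Extend them by zero to $t<0$. On $|y-y_0|\le1$, with time rescaled by $\lambda(y_0)$, the equation is uniformly parabolic with uniformly smooth coefficients. So a subsequence converges, as $j\to\infty$, to a smooth solution $\varphi\ge\underline\varphi$ with zero data and $|\varphi_y|+|\varphi_{yy}|\le C$. The corresponding map $u_2$ differs from $u_1$ at every positive time, and
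$$
|\nabla u_i|^2+|\partial_tu_i|\le C\lambda,\qquad i=1,2 .
$$

In (A), $\lambda^2dv_g=dA\,d\omega$, where $dA$ is the area element of the surface with metric $(dy^2+d\vartheta^2)/\lambda$. This surface has finite area and bounded curvature. Hence $u_i\in H^1$, and $\int_{P_r}(|\nabla u_i|^p+|\partial_tu_i|^p)\le Cr^4$ for $r\le1$. The left side of (\ref{small}) is therefore at most $CT^{(p-1)/(2p)}$, which tends to $0$ with $T$.

In (B), $\lambda=|x|^{-2}$ and $2p\le4<5$. So $u_i\in H^1$, the equation holds weakly across $x=0$, and the norms in (\ref{small}) are finite. The maps $cu_1,cu_2$ are weak solutions into the sphere of radius $c$, and their norms tend to $0$ with $c$. \qed

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, {\em A note on Riesz potentials}. Duke Math. J., {\bf 42} (1975), 765-778.

\bibitem{CWY} S.-Y. A. Chang, L. Wang, P. Yang, {\em Regularity of harmonic maps}. Comm. Pure Appl. Math., {\bf 52} (1999), 1099-1111.

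\bibitem{CC} J. Cheeger, T. Colding, {\em Lower bounds on Ricci curvature and the almost rigidity of warped products}. Ann. of Math., {\bf 144} (1996), 189-237.

\bibitem{Ch} Y. Chen, {\em The weak solutions to the evolution problems of harmonic maps}. Math. Z., {\bf 201} (1989), 69-74.

\bibitem{CS} Y. Chen, M. Struwe, {\em Existence and partial regularity results for the heat flow for harmonic maps}. Math. Z., {\bf 201} (1989), 83-103.

\bibitem{CW} Y. Chen, C. Y. Wang, {\em Partial regularity for weak heat flows into Riemannian homogeneous spaces}. Comm. Partial Differential Equations, {\bf 21} (1996), 735-761.

\bibitem{Co} J.-M. Coron, {\em Nonuniqueness for the heat flow of harmonic maps}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 7} (1990), 335-344.

\bibitem{Cr} C. Croke, {\em Some isoperimetric inequalities and eigenvalue estimates}. Ann. Sci. \'Ecole Norm. Sup., {\bf 13} (1980), 419-435.

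\bibitem{DF} G. Di Fratta, {\em A classical elliptic regularity approach to almost harmonic maps and related systems}. Preprint (2026), arXiv:2606.22468.

\bibitem{ES} J. Eells, J. Sampson, {\em Harmonic mappings of Riemannian manifolds}. Amer. J. Math., {\bf 86} (1964), 109-160.

\bibitem{Fr} A. Freire, {\em Uniqueness for the harmonic map flow from surfaces to general targets}. Comment. Math. Helv., {\bf 70} (1995), 310-338.

\bibitem{GGM} P. Germain, T.-E. Ghoul, H. Miura, {\em On uniqueness for the harmonic map heat flow in supercritical dimensions}. arXiv:1601.06601.

\bibitem{GR} P. Germain, M. Rupflin, {\em Selfsimilar expanders of the harmonic map flow}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 28} (2011), 743-773.

\bibitem{He} F. H\'elein, {\em Regularity of weakly harmonic maps from a surface into a manifold with symmetries}. Manuscripta Math., {\bf 70} (1991), 203-218.

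\bibitem{HHW} J. Hineman, T. Huang, C. Y. Wang, {\em Regularity and uniqueness of the heat flow of biharmonic maps}. arXiv:1208.4287.

\bibitem{HW} T. Huang, C. Y. Wang, {\em On uniqueness of heat flow of harmonic maps}. arXiv:1208.1470.

\bibitem{LY} P. Li, S.-T. Yau, {\em On the parabolic kernel of the Schr\"odinger operator}. Acta Math., {\bf 156} (1986), 153-201.

\bibitem{Lin} L. Z. Lin, {\em Uniformity of harmonic map heat flow at infinite time}. Anal. PDE, {\bf 6} (2013), 1899-1921.

\bibitem{Sh} J. Shatah, {\em Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}. Comm. Pure Appl. Math., {\bf 41} (1988), 459-469.

\bibitem{SZ} P. Souplet, Q. S. Zhang, {\em Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds}. Bull. London Math. Soc., {\bf 38} (2006), 1045-1053.

\bibitem{St} M. Struwe, {\em On the evolution of harmonic mappings of Riemannian surfaces}. Comment. Math. Helv., {\bf 60} (1985), 558-581.

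\bibitem{LW} L. Wang, {\em Harmonic map heat flow with rough boundary data}. Trans. Amer. Math. Soc., {\bf 364} (2012), 5265-5283.

\end{thebibliography}
\end{document}
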